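\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ME}{\mathrm{ME}}
\newcommand{\Ai}{\mathrm{Ai}}

\begin{document}
\title{An elementary derivation of the duality formulas for the Gaussian and chiral Gaussian ensembles with a source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Desrosiers' dualities equate an averaged product of characteristic polynomials in a Gaussian or chiral Gaussian $\beta$-ensemble with a source to a similar average with parameter $4/\beta$. We prove both by one argument, for all $\beta>0$ and all complex sources. It uses no multivariable orthogonal polynomials, Dunkl theory, Cauchy identities or evaluated multiple integrals. Forrester's formulas for a single characteristic polynomial follow. Their soft edge limits are reduced to the source free case by a raising operator, which also extends the chiral limit from rank one to every fixed rank.
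\end{abstract}

\section{Introduction}

Averages of characteristic polynomials remain tractable when a fixed matrix, called the source, is added to a Gaussian random matrix. For example, with $G$ an $N\times N$ member of the Gaussian orthogonal ensemble and $G_0={\rm diag}\,(x_1,\dots,x_N)$,
\begin{equation}\label{ex}
\langle\det(\lambda I_N-G-G_0)\rangle=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-y^2}\prod_{k=1}^N(\lambda-x_k+iy)\,dy .
\end{equation}
Forrester \cite{Fo13} showed that this formula and its chiral counterpart persist for every Dyson index $\beta>0$, and computed their soft edge limits. He deduced these results from two dualities of Desrosiers \cite{De09}, of which he gave new proofs. With $\alpha=2/\beta$, and in the notation recalled in Section \ref{s2}, the dualities are
\begin{align}
\Big\langle\prod_{j=1}^n\prod_{k=1}^N(s_j-\sqrt\alpha\,y_k)\Big\rangle_{\ME_{\beta,N}(e^{-y^2};-ix)}
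&=i^{nN}\Big\langle\prod_{j=1}^n\prod_{k=1}^N(y_j+\sqrt\alpha\,x_k)\Big\rangle_{\ME_{4/\beta,n}(e^{-y^2};-is)},\label{DG}\\
\Big\langle\prod_{j=1}^n\prod_{k=1}^N(s_j+\alpha y_k)\Big\rangle_{\ME_{\beta,N}(y^ae^{-y};x)}
&=\Big\langle\prod_{j=1}^n\prod_{k=1}^N(y_j+\alpha x_k)\Big\rangle_{\ME_{4/\beta,n}(y^{\alpha(a+1)-1}e^{-y};s)}.\label{DC}
\end{align}

The proofs in \cite{Fo13} expand the double products by dual Cauchy identities, then apply integration formulas for generalized Hermite and Laguerre polynomials. The original argument \cite[\S4]{De09} is the shortest we know of. It writes each average as a heat operator acting on the source, and transfers that operator from one set of variables to the other. Its first step is a quoted Dunkl transform formula, and this is where its depth lies. In \cite{BF97} such formulas come from the generating functions, orthogonality and norms of the generalized Hermite and Laguerre polynomials, the orthogonality being inherited from the multivariable Jacobi polynomials. In \cite{Ro98} they come from the theory of the Dunkl kernel.

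Our purpose is to show that none of this theory is required. We keep Desrosiers' two steps and prove each directly, for both ensembles at once. If the ensembles are defined by Brownian evolution, as in \cite[\S3.2, \S4]{Fo13}, the whole proof consists of It\^o's formula and the vanishing of the second divided difference of a linear function. If they are defined by their hypergeometric densities, It\^o's formula is replaced by an integration by parts and a comparison of leading terms. These use only the defining series and its differential equations.

Section \ref{s2} computes the average of a symmetric polynomial from each of the two definitions separately, so their equivalence is never assumed. The dualities are proved in Section \ref{s3}. In Section \ref{s4} we specialize to one characteristic polynomial and take the soft edge limit.

\section{Averages in the Gaussian and chiral Gaussian ensembles with a source}\label{s2}

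\subsection{A common notation}

Fix $\beta>0$ and $a>-1$. Put $p_m(y)=\sum_{k=1}^Ny_k^m$ and $c=a+1+\beta(N-1)/2$. The two ensembles correspond to the following data, the series for $K$ being given in \S\ref{s2.3}.
\[
\begin{array}{l|ccccc}
 & w(y)&d&\sigma(y)&b&K(x;y)\\ \hline
\text{Gaussian}& e^{-y^2},\ y\in\mathbb R&2&1/4&0&{}_0\mathcal F_0^{(\alpha)}(2x;y)\\
\text{chiral}& y^ae^{-y},\ y>0&1&y&a+1&{}_0\mathcal F_1^{(\alpha)}(c;x;y)
\end{array}
\]
Let $V=p_d$. Write $\langle\cdot\rangle_0$ for the average with respect to the source free probability density function (PDF)
$W(y)\propto\prod_kw(y_k)\prod_{k<l}|y_k-y_l|^\beta$. The average with source $x\in\mathbb C^N$ is
\begin{equation}\label{def}
\langle f\rangle_{\ME_{\beta,N}(w;x)}=e^{-V(x)}\langle f(y)K(x;y)\rangle_0 .
\end{equation}
To the ensemble we attach the operator
\begin{equation}\label{L}
L=\sum_{k=1}^N\Big(\sigma(y_k)\partial_k^2+b\,\partial_k+\beta\sum_{l\ne k}\frac{\sigma(y_k)}{y_k-y_l}\,\partial_k\Big).
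\end{equation}
When necessary, a subscript shows the variables on which an operator acts. Pairing the terms $(k,l)$ and $(l,k)$ shows that $L$ preserves symmetric polynomials. It lowers the degree by $d$, so on such polynomials $e^{tL}$ is a finite sum.

\begin{proposition}\label{P1}
For every symmetric polynomial $f$,
\begin{equation}\label{heat}
\langle f\rangle_{\ME_{\beta,N}(w;x)}=(e^Lf)(x).
\end{equation}
\end{proposition}

The case $f=1$ says that (\ref{def}) is correctly normalized for every source. This too will be proved rather than assumed.

\subsection{Derivation from the Brownian evolution}\label{s2.2}

A rescaling of space and time removes the harmonic confinement from the Fokker--Planck equations of \cite{Fo13}. The dynamical definition of the ensemble is then the law at $t=1$ of the solution of
\[
dY_k=\sqrt{2\sigma(Y_k)}\,dB_k+\Big(b+\beta\sum_{l\ne k}\frac{\sigma(Y_k)}{Y_k-Y_l}\Big)dt,\qquad Y(0)=x,
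\]
where the $B_k$ are independent standard Brownian motions (cf.~\cite[\S1.1]{FL20}). Here the coordinates are real, and non-negative in the chiral case.

\medskip\noindent
{\it Proof of Proposition \ref{P1} for this definition.}
By It\^o's formula, $f(Y(t))-\int_0^tLf(Y(u))\,du$ is a local martingale. The process $V(Y)$ has constant drift and quadratic variation $2V(Y)\,dt$, so it is a multiple of a squared Bessel process. Hence all moments of $Y$ are bounded on bounded time intervals, and the local martingale is a martingale. Thus $\frac d{dt}\langle f(Y(t))\rangle=\langle Lf(Y(t))\rangle$. Iterating, and noting that a power of $L$ annihilates $f$, we obtain (\ref{heat}) from Taylor's formula. \hfill$\square$

\medskip
A reader who adopts this definition may go directly to Section \ref{s3}, complex sources being understood by polynomial continuation.

\subsection{Derivation from the hypergeometric PDF}\label{s2.3}

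We now treat the integral (\ref{def}) itself, for all $\beta>0$, $a>-1$ and $x\in\mathbb C^N$. Let
\[
E=\sum_ky_k\partial_k,\qquad D=\sum_ky_k^2\partial_k^2+\beta\sum_{k\ne l}\frac{y_k^2}{y_k-y_l}\,\partial_k .
\]
The Jack polynomials $C_\kappa$ are symmetric eigenfunctions of $D$, homogeneous of degree $|\kappa|$, and normalized by $\sum_{|\kappa|=m}C_\kappa=p_1^m$. By definition
\[
{}_0\mathcal F_0^{(\alpha)}(x;y)=\sum_\kappa\frac{C_\kappa(x)C_\kappa(y)}{|\kappa|!\,C_\kappa(1^N)},
\]
and ${}_0\mathcal F_1^{(\alpha)}(c;x;y)$ is the same series with each term divided by $[c]_\kappa=\prod_{j=1}^N(c-(j-1)/\alpha)_{\kappa_j}$. Term by term we see that
\begin{equation}\label{sym}
K(x;y)=K(y;x),\qquad E_xK=E_yK,\qquad D_xK=D_yK.
\end{equation}
The series satisfy the multivariable forms of the exponential and Bessel differential equations,
\begin{equation}\label{ode}
L_xK=V(y)K,\qquad (Q_1)_xK=p_1(y)K,
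\end{equation}
where $Q_1=\frac12\sum_k\partial_k$ in the Gaussian case and $Q_1=L$ in the chiral case. These are identities between power series coefficients. In the Gaussian case they are \cite[eqs.~(3.7b), (3.3)]{BF97}. In the chiral case they are a single equation, which results on comparing coefficients by \cite[eqs.~(2.13a), (2.13d), (3.4)]{BF97}.

Regarding convergence, the $C_\kappa$ have non-negative coefficients \cite{KS97}, so $|C_\kappa(x)|\le\rho^{|\kappa|}C_\kappa(1^N)$ when all $|x_k|\le\rho$. In the Gaussian case this gives $|K|\le\exp(2\rho\sum|y_k|)$. In the chiral case $[c]_\kappa\ge\prod_j(a+1)_{\kappa_j}\ge\delta(2\rho)^{|\kappa|}$ for some $\delta>0$ independent of $\kappa$, so $|K|\le\delta^{-1}\exp(\frac12\sum|y_k|)$. Cauchy's estimates give similar bounds for the derivatives. We may therefore differentiate under the integral in (\ref{def}), and integrate by parts with no contribution from infinity.

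\medskip\noindent
{\it Proof of Proposition \ref{P1} for the definition (\ref{def}).}
Denote (\ref{def}) by $Tf(x)$, which is an entire function of $x$, and set $A=Te^{-L}$. We must show that $A$ is the identity.

First we show that $A$ preserves degree. From (\ref{L}),
\[
W\,(L-E/d)f=\sum_k\partial_k\big(\sigma(y_k)W\partial_kf\big).
\]
Since $\beta>0$ and $a>-1$, the function $\sigma(y_k)W$ is absolutely continuous in $y_k$, and in the chiral case it vanishes at $y_k=0$. So $E-dL$ is symmetric with respect to $\langle\cdot\rangle_0$. By (\ref{sym}) and (\ref{ode}),
\[
(E-dL)_y\big(e^{-V(x)}K\big)=e^{-V(x)}\big(E_x-d\,V(x)\big)K=E_x\big(e^{-V(x)}K\big),
\]
and therefore $T(E-dL)=ET$. Because $L$ lowers the degree by $d$, we also have
\begin{equation}\label{EL}
(E-dL)e^{-L}=e^{-L}E .
\end{equation}
Hence $AE=EA$. An entire function with $Eg=jg$ is a homogeneous polynomial of degree $j$, so $A$ preserves the space of homogeneous symmetric polynomials of each degree. In particular $A1$ is constant, and setting $x=0$ gives $A1=1$. Moreover, for homogeneous $f$,
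\begin{equation}\label{top}
Tf=Ae^Lf=Af+\text{terms of lower degree}.
\end{equation}

Next we show that $A$ commutes with multiplication by $p_m$. If $X_yK=X'_xK$ and $Z_yK=Z'_xK$, then $[X,Z]_yK=[Z',X']_xK$. The product rule gives $[[D,p_1],p_m]=2m\,p_{m+1}$. Defining $Q_{m+1}=\frac1{2m}[Q_m,[Q_1,D]]$, we deduce by induction from (\ref{sym}) and (\ref{ode}) that $p_m(y)K=(Q_m)_xK$. Consequently
\begin{equation}\label{rod}
T(p_mf)=e^{-V}Q_me^{V}\,Tf .
\end{equation}
The operator $Q_m$ is homogeneous of degree $-m$ and has order $2m/d$. Its principal symbol, obtained by writing $\xi_k$ for $\partial_k$ in the terms of highest order, is $\sum_kq_k^m$. Here $q_k=\xi_k/2$ in the Gaussian case and $q_k=x_k\xi_k^2$ in the chiral case. Indeed, commutators act on symbols by the Poisson bracket $\{u,v\}=u_\xi v_x-u_xv_\xi$, and $D$ has symbol $\sum_k(x_k\xi_k)^2$. In both cases $\{q,x\xi\}=q$, which gives the induction step
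\[
\{q^m,\{q,(x\xi)^2\}\}=\{q^m,2x\xi q\}=2m\,q^{m+1}.
\]
Conjugation by $e^V$ replaces $\partial_k$ by $\partial_k+\partial_kV$. A term of $e^{-V}Q_me^V$ in which $V$ occurs $j$ times is homogeneous of degree $jd-m$. The part of highest degree thus has $j=2m/d$, and is multiplication by the symbol evaluated at $\xi_k=\partial_kV$. There $q_k=x_k$, so this part is $p_m(x)$. For homogeneous $f$, comparing the parts of degree $m+\deg f$ in (\ref{rod}) by means of (\ref{top}) now gives $A(p_mf)=p_mAf$.

Since $A1=1$ and the power sums generate the symmetric polynomials, $A$ is the identity. \hfill$\square$

\section{The duality formulas}\label{s3}

Put $\theta=\beta/2$ and $\Pi(x;z)=\prod_{j=1}^n\prod_{k=1}^N(z_j-x_k)$. Let $L'$ be the operator (\ref{L}) with $(N,\beta,b)$ replaced by $(n,4/\beta,b/\theta)$. This is the operator attached to the ensemble on the RHS of (\ref{DG}) or (\ref{DC}).

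\begin{proposition}\label{P2}
We have $(L_x+\theta L'_z)\Pi=0$.
\end{proposition}

\noindent
{\it Proof.} Note that
\[
\frac{\partial_{x_k}\Pi}{\Pi}=\sum_j\frac1{x_k-z_j},\qquad
\frac{\partial^2_{x_k}\Pi}{\Pi}=\sum_{i<j}\frac2{(x_k-z_i)(x_k-z_j)},
\]
and likewise with $x$ and $z$ interchanged. The terms containing $b$ cancel. Grouping the others by the three variables they involve gives
\[
\frac{(L_x+\theta L'_z)\Pi}{\Pi}=\beta\sum_{k<l}\sum_j\sigma[x_k,x_l,z_j]+2\sum_k\sum_{i<j}\sigma[x_k,z_i,z_j],
\]
where
\[
\sigma[t,u,v]=\frac{\sigma(t)}{(t-u)(t-v)}+\frac{\sigma(u)}{(u-t)(u-v)}+\frac{\sigma(v)}{(v-t)(v-u)} .
\]
This is the second divided difference of $\sigma$, which vanishes because $\sigma$ has degree at most one. \hfill$\square$

\begin{theorem}
The dualities (\ref{DG}) and (\ref{DC}) hold for all $\beta>0$, $a>-1$, $n,N\ge1$, $x\in\mathbb C^N$ and $s\in\mathbb C^n$.
\end{theorem}

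\noindent
{\it Proof.} As $L_x$ and $L'_z$ commute, Proposition \ref{P2} gives
\begin{equation}\label{master}
e^{L_x}\Pi(x;z)=e^{-\theta L'_z}\Pi(x;z).
\end{equation}
Set $z=\omega s$ with $\omega^d=-\theta$, so that $-\theta L'_z=L'_s$. By Proposition \ref{P1}, the LHS is then the average of $\Pi(y;\omega s)$ with source $x$, and the RHS is the average of $\Pi(x;\omega y)$ in the dual ensemble with source $s$.

In the chiral case $\omega=-\theta$, and dividing each factor by $-\theta$ gives (\ref{DC}). In the Gaussian case take $\omega=i\sqrt\theta$. Dividing each factor by $\sqrt\theta$ and replacing $(x,s)$ by $(-ix,-is)$ gives (\ref{DG}). \hfill$\square$

\section{The averaged characteristic polynomial and its soft edge limit}\label{s4}

\subsection{Explicit forms}

With the scalings of \cite[\S6]{Fo13}, the averaged characteristic polynomial $\Phi(\lambda)$ is
\[
\Big\langle\prod_{k=1}^N\Big(\lambda-\frac{y_k}{\sqrt\theta}\Big)\Big\rangle_{\ME_{\beta,N}(e^{-y^2};\sqrt\theta x)}
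\quad\text{or}\quad
\Big\langle\prod_{k=1}^N\Big(\lambda-\frac{y_k}{\theta}\Big)\Big\rangle_{\ME_{\beta,N}(y^{\theta(a+1)-1}e^{-y};\theta x)}
\]
in the Gaussian and chiral cases respectively. Write $\partial=d/d\lambda$, and correspondingly let $L_1=\frac14\partial^2$ or $L_1=\lambda\partial^2+(a+1)\partial$. This is the case $N=1$ of (\ref{L}).

\begin{corollary}
For every $\beta>0$,
\begin{equation}\label{Phi}
\Phi(\lambda)=e^{-L_1}\prod_{k=1}^N(\lambda-x_k).
\end{equation}
In the Gaussian case this equals the RHS of (\ref{ex}), while in the chiral case it equals
\[
\frac{(-1)^Ne^\lambda}{\Gamma(a+1)}\int_0^\infty y^ae^{-y}\,{}_0F_1(a+1;-\lambda y)\prod_{k=1}^N(y+x_k)\,dy .
\]
\end{corollary}

\noindent
{\it Proof.} Equation (\ref{Phi}) follows from (\ref{heat}) and the case $n=1$ of (\ref{master}), after rescaling all variables by $\theta^{1/d}$. The Gaussian integral follows from $e^{-\partial^2/4}=\pi^{-1/2}\int e^{-y^2}e^{iy\partial}\,dy$. In the chiral case $L_1$ changes sign under $\lambda\mapsto-\lambda$, and we apply (\ref{heat}) in one variable with source $-\lambda$. \hfill$\square$

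\medskip
The results of \cite[\S2]{Fo13} for independent centred entries that need not be Gaussian are also covered. A Hermitian determinant is affine in each diagonal entry, and is an affine function of $h$, $\bar h$ and $|h|^2$ for each off diagonal entry $h$. Its average is therefore unchanged if the entries are replaced by centred real Gaussians with the same $\langle|h|^2\rangle$, which is the case $\beta=1$.

\subsection{The soft edge}

Suppose $x_k=0$ for $k>r$, with $r$ fixed. For $k\le r$ we use the following scalings.
\[
\begin{array}{c|cc}
&\text{Gaussian}&\text{chiral}\\ \hline
\lambda&\sqrt{2N}+2^{-1/2}N^{-1/6}X&4N+2a+2+2(2N)^{1/3}X\\
x_k&\sqrt{N/2}-\gamma_Ns_k&N-\gamma_Ns_k\\
\gamma_N&2^{-1/2}N^{1/6}&(2N)^{2/3}\\
c_N&\pi^{1/4}2^{1/4-N/2}(N!)^{1/2}N^{-1/12}&N!\,2^{-a}(2N)^{-1/3}
\end{array}
\]
By (\ref{EL}), the monic polynomial $\pi_N(\lambda)=e^{-L_1}\lambda^N$ satisfies the Hermite or Laguerre differential equation. It is thus $2^{-N}H_N(\lambda)$ or $(-1)^NN!L_N^a(\lambda)$. The classical Plancherel--Rotach formulas \cite[Theorems 8.22.8, 8.22.9]{Sz75} state that
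\begin{equation}\label{PR}
\lim_{N\to\infty}c_N^{-1}e^{-\lambda^d/2}\pi_N(\lambda)=\Ai(X),
\end{equation}
uniformly for $X$ in compact subsets of $\mathbb C$.

\begin{proposition}\label{P5}
In both ensembles, and for every fixed $r\ge0$,
\[
\lim_{N\to\infty}\frac{e^{-\lambda^d/2}\,\Phi(\lambda)}{c_{N-r}\gamma_N^r}=\prod_{k=1}^r\Big(s_k-\frac{\partial}{\partial X}\Big)\Ai(X),
\]
uniformly for $X,s_1,\dots,s_r$ in compact subsets of $\mathbb C$.
\end{proposition}

\noindent
{\it Proof.} The operator $e^{-L_1}\lambda e^{L_1}=\lambda-[L_1,\lambda]+\frac12[L_1,[L_1,\lambda]]$ equals $\lambda-\frac12\partial$ in the Gaussian case, and $\lambda(1-\partial)^2-(a+1)(1-\partial)$ in the chiral case. Moving $e^{-\lambda^d/2}$ through it from the left turns it into
\[
R=\tfrac12(\lambda-\partial)\qquad\text{or}\qquad R=\tfrac14(\lambda-2a-2)-(\lambda-a-1)\partial+\lambda\partial^2
\]
respectively. Hence (\ref{Phi}) can be written
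\[
e^{-\lambda^d/2}\Phi(\lambda)=\prod_{k=1}^r(R-x_k)\,\big(e^{-\lambda^d/2}\pi_{N-r}(\lambda)\big).
\]
Substituting the scaled variables gives, in both cases,
\[
\gamma_N^{-1}(R-x_k)=s_k-\partial_X+{\rm O}(N^{-1/3}).
\]
The error denotes a differential operator of order at most two, whose coefficients are polynomials in $X$ that are ${\rm O}(N^{-1/3})$ on compact sets. For given $\lambda$, replacing $N$ by $N-r$ alters $X$ by ${\rm O}(N^{-1/3})$. So (\ref{PR}) shows that $c_{N-r}^{-1}e^{-\lambda^d/2}\pi_{N-r}(\lambda)\to\Ai(X)$ locally uniformly. These functions are entire, so their derivatives converge too, and the result follows. \hfill$\square$

\medskip
The Gaussian case, and the chiral case with $r=1$, are \cite[Props.~4 and 5]{Fo13}. The chiral case with $r>1$ is anticipated there without proof. Two normalizations printed in the arXiv text of \cite{Fo13} need a small correction. Stirling's formula shows that its $C_N^{(r+1)}$ should carry a factor $\sqrt\pi$, as is already needed for $r=0$. In its $D_p^{(2)}$, the factor $p!$ should be $(p-1)!$.

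\subsection{Related work and further problems}

Propositions \ref{P1} and \ref{P2} are known as statements, and the idea of combining them belongs to Desrosiers \cite{De09}. The three-variable cancellation behind Proposition \ref{P2} is standard for kernel functions of Calogero--Sutherland operators \cite{Se96}. Halln\"as and Langmann \cite{HL10} treat such identities uniformly in a polynomial $\sigma$ of degree at most two.

Kornyik, Voit and Woerner \cite{KVW} applied It\^o's formula to a single characteristic polynomial, and the squared Bessel argument in \S\ref{s2.2} is the one they use. In \S\ref{s2.3}, the transfer of commutators across $K$ and the action of $E-dL$ on $e^{-V}K$ are taken from \cite[\S3.1]{BF97}, where the latter is credited to Lassalle. Repeated commutators are a familiar source of conserved quantities for the Calogero model, and (\ref{rod}) parallels the Rodrigues formula of Dunkl theory \cite{Ro98}. What shortens the proof is that only the leading term of (\ref{rod}) is needed. It takes the place of both the orthogonality theorem and the evaluation of norms.

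For products of $n>1$ characteristic polynomials, the Gaussian soft edge limit was found by Desrosiers and Liu \cite{DL15}, who raise the corresponding chiral problem. Equation (\ref{master}) is an analogue of (\ref{Phi}) for every $n$, so the method of Proposition \ref{P5} may apply there. We have not carried this out.

\end{document}
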